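\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title[Decoherence Exponents of Quantum Oscillators]
{The Exact Set of Weak-Coupling Decoherence Exponents for Open Quantum Harmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

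\begin{abstract}
This paper deals with the decay of two-point commutation relations in an open quantum harmonic oscillator with $n$ variables and a positive definite energy matrix, coupled to bosonic fields with a small strength $\eps$. The known asymptotic results give a decay rate of order $\eps^2$ when the eigenfrequencies are distinct and every mode is damped to first order. We remove both restrictions. For any oscillator which is stable at weak coupling, the decay rate is shown to be of exact order $\eps^\alpha$ with $\alpha\in\{2,6,10,\ldots,(n-1)^2+1\}$. For every even $n$, each of these exponents is attained by an oscillator whose decoherence time is of exact order $\eps^{-\alpha}$. We also obtain a necessary and sufficient stability test, whose length is finite and cannot be reduced, and the limits of the rescaled decoherence time and invariant covariance matrix. The stationary energy is of order $\eps^{2-\alpha}$, and so it diverges whenever the decay is slower than $\eps^2$. A two-mode oscillator with $\alpha=10$ is given in closed form.
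\end{abstract}

\maketitle

\section{Introduction}

The variables of an isolated quantum oscillator, taken at two moments of time, fail to commute by an amount which does not die out as the moments are moved apart. Contact with an environment changes this. The variables are gradually replaced with a response to external fields, which commutes with their initial values. The time taken by this process is one measure of how long the system keeps its quantum character.

The process can be followed in detail for open quantum harmonic oscillators (OQHOs), which are governed by linear quantum stochastic differential equations (QSDEs) \cite{HP,NY}. Vladimirov and Petersen \cite{VP} defined a decoherence time through the decay of the two-point commutator matrix and studied it for a coupling matrix of the form $\eps\sM$. For pairwise different eigenfrequencies $\omega_k$, they found the modal decay rates to be $\omega_k\mu_k\eps^2+o(\eps^2)$, with explicit $\mu_k$. They showed that the inequalities $\mu_k>0$ are sufficient, and $\mu_k\geq0$ are necessary, for stability at small $\eps$. Under the strict inequalities, they also estimated the decay time by $\eps^{-2}/\min_k(\omega_k\mu_k)$ and computed the limit of the invariant covariance matrix. These results do not cover repeated eigenfrequencies. If $\min_k\mu_k=0$, they neither decide stability nor limit the growth of the decoherence time.

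The subsequent work carries the weak-coupling analysis over to finite-level systems \cite{VPq} and optimises a different, mean-square, decoherence time \cite{VPm,VPS}. Related results include formulas for the spectral gap of a fixed Gaussian generator \cite{FPSU} and error bounds for the secular approximation \cite{BFGY}. For finite-dimensional systems with semi-definite dissipation, slow decay is described by the hypocoercivity index \cite{AAC}, which is less than the dimension. To our knowledge, the powers of $\eps$ which the decay rate of an OQHO can have were not determined before.

The present paper determines them. For an oscillator with $n$ variables, the possible orders of the decay rate are exactly
\begin{equation}
\label{list}
 \eps^2,\quad \eps^6,\quad \eps^{10},\quad\ldots,\quad \eps^{(n-1)^2+1},
\end{equation}
and $\eps^{-(n-1)^2-1}$ is the fastest possible growth of the decoherence time of \cite{VP}. The largest exponent is thus quadratic in the dimension: it equals $10$, $26$ and $50$ for two, three and four modes. No assumption is made on the eigenfrequencies, and Theorems 1--3 of \cite{VP} are recovered as the nonresonant first-order case.

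The exclusion of other orders rests on established tools. We apply Rellich's theorem at imaginary values of the dissipation parameter to get analyticity and parity of the eigenvalues, as Figotin and Welters \cite{FW} did for matrices $\Omega-i\beta B$ with Hermitian $\Omega$, $B$. We then use the product of pairwise sums of eigenvalues, which is familiar from Orlando's formula \cite{G}. The main part of the paper is the proof that all the orders (\ref{list}) occur. It adds one mode at a time near an avoided crossing of eigenvalues, where a rescaling in the spirit of Viro's patchworking \cite{V} reduces the problem to making the roots of a polynomial coincide.

The material is arranged as follows.
Section~\ref{sec:sys} specifies the model.
Section~\ref{sec:rates} expands the decay rates and gives the stability test.
Sections~\ref{sec:time} and \ref{sec:cov} treat the decoherence time and the invariant covariances.
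Section~\ref{sec:pencil} constructs an auxiliary matrix pencil, which is used in Section~\ref{sec:sharp} to attain the exponents.
Section~\ref{sec:ex} works out a two-mode example, and Section~\ref{sec:conc} concludes.

\section{Weakly coupled quantum oscillators}
\label{sec:sys}

We use the setting of \cite{VP}. The oscillator has $\nu$ modes and a vector $X$ of $n=2\nu$ self-adjoint variables with the canonical commutation relations (CCRs) $[X,X^\rT]=2i\Theta$. Its Hamiltonian is $H=\frac12X^\rT RX$. The real matrices $\Theta=-\Theta^\rT$ and $R=R^\rT$ are assumed throughout to satisfy
\begin{equation}
\label{typ}
 \det\Theta\ne0,\qquad R\succ0 .
\end{equation}
An even number $m$ of quantum Wiener processes in the vacuum state form a vector $W$ with
$$
 \rd W\rd W^\rT=(I_m+iJ)\rd t,\qquad
 J:=\begin{bmatrix}0&I_{m/2}\\-I_{m/2}&0\end{bmatrix}.
$$
The coupling matrix is $\eps\sM$, where the shape $\sM\in\mR^{m\times n}$ is fixed and $\eps>0$ is small. With $s:=\eps^2$, the QSDE is
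\begin{equation}
\label{QSDE}
 \rd X=A_sX\rd t+\eps\sB\rd W,\qquad
 A_s:=2\Theta(R+s\sM^\rT J\sM),\qquad \sB:=2\Theta\sM^\rT .
\end{equation}
We call the oscillator \emph{weakly stable} if $A_s$ is Hurwitz for all sufficiently small $s>0$. Its \emph{decay rate} $\gamma(s)$ is minus the largest real part of an eigenvalue of $A_s$, that is, minus the leading Lyapunov exponent.

The two-point CCRs are $[X(t+\tau),X(t)^\rT]=2i\re^{\tau A_s}\Theta$ for $\tau\geq0$. For a threshold $\delta\in(0,1)$, let
\begin{equation}
\label{tau}
 \tau_*(\delta):=\inf\{\tau>0:\ \|\re^{\tau A_s}\Theta\|_\rF\leq\delta\|\Theta\|_\rF\},
\end{equation}
where $\|\cdot\|_\rF$ is the Frobenius norm. The decoherence time of \cite{VP} is $\tau_*:=\tau_*(1/\re)$. Replacing the norm in (\ref{tau}) with $\|\sqrt R(\cdot)\|_\rF$ defines the energy-weighted time $\tau_R(\delta)$, which was computed in \cite{VP} for one mode and $\delta=1/\re$.

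If $A_s$ is Hurwitz, the invariant Gaussian state has the real covariance matrix $P_s$ and the mean energy given by
\begin{equation}
\label{ALE}
 A_sP_s+P_sA_s^\rT+s\sB\sB^\rT=0,\qquad \bE H=\tfrac12\Tr(RP_s).
\end{equation}
Asymptotic relations in $s$ or $\eps$ refer to $\eps\to0+$ with $\Theta$, $R$, $\sM$ fixed. The notation $f\asymp g$ means that $f/g$ stays between two positive constants.

\section{Decay rates to all orders and a stability test}
\label{sec:rates}

In terms of the purely imaginary Hermitian matrices
$$
 G:=-2i\sqrt R\Theta\sqrt R,\qquad K:=-iR^{-1/2}\sM^\rT J\sM R^{-1/2},
$$
the dynamics matrix takes the form
\begin{equation}
\label{GK}
 \sqrt RA_sR^{-1/2}=iG(I+isK).
\end{equation}
Since $G=-\overline G$ is nonsingular, it has $\nu$ positive eigenvalues $\omega_1,\ldots,\omega_\nu$, counted with multiplicity. The others are $\omega_{k+\nu}:=-\omega_k$.

We will use Rellich's theorem \cite[Section II.6]{K}: a Hermitian matrix which is analytic in one real variable has, locally, analytic eigenvalues and an analytic orthonormal basis of eigenvectors, whatever the multiplicities.

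\begin{thm}
\label{th:exp}
For small real $s$, the matrix (\ref{GK}) equals $V(s)\diag_{1\leq k\leq n}(\lambda_k(s))V(s)^{-1}$, where $V(s)$ and $\lambda_k(s)$ are convergent power series. The matrix $V(0)=[v_1\ \ldots\ v_n]$ is unitary, with $Gv_k=\omega_kv_k$. For $k\leq\nu$, we have $v_{k+\nu}=\overline{v_k}$, $\lambda_{k+\nu}=\overline{\lambda_k}$ and
\begin{equation}
\label{gam}
 \gamma_k(s):=-\Re\lambda_k(s)=\sum_{l\geq0}\gamma_{kl}s^{2l+1},
 \qquad
 \Im\lambda_k(s)=\omega_k+O(s^2).
\end{equation}
Here, $\gamma_{k0}=\omega_k\mu_k$, where the numbers $\mu_k:=v_k^*Kv_k$ are the eigenvalues of the compressions of $K$ to the corresponding eigenspaces of $G$.
\end{thm}

\begin{proof}
For small real $z$, the matrix $Y(z):=\sqrt{I+zK}$ is analytic and positive definite, and $G(I+zK)=Y^{-1}(YGY)Y$. Rellich's theorem, applied to $YGY$, gives power series $\zeta_k(z)=\sum_l\zeta_{kl}z^l$ with real coefficients and vector power series $x_k(z)$ such that
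\begin{equation}
\label{eig}
 G(I+zK)x_k(z)=\zeta_k(z)x_k(z),\qquad \zeta_{k0}=\omega_k,\qquad k=1,\ldots,\nu,
\end{equation}
and the vectors $v_k:=x_k(0)$ are orthonormal. This identity extends to small complex $z$. At $z=is$, it shows that $\lambda_k(s):=i\zeta_k(is)$ and $x_k(is)$ form an eigenpair of the matrix (\ref{GK}). This matrix is real, so that conjugation gives $\nu$ more eigenpairs. At $s=0$, the two groups of eigenvectors belong to the positive and negative spectral subspaces of $G$, which are orthogonal. Hence, the $n$ eigenvectors form a matrix $V(s)$ with a unitary $V(0)$.

Separating the real and imaginary parts of $i\zeta_k(is)$ gives (\ref{gam}) with $\gamma_{kl}=(-1)^l\zeta_{k,2l+1}$. Finally, differentiate (\ref{eig}) at $z=0$ and multiply by $v_j^*$, where $\omega_j=\omega_k$. The result is $\omega_kv_j^*Kv_k=\zeta_{k1}\delta_{jk}$, which is the last assertion.
\end{proof}

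In particular, the remainder $o(\eps^2)$ for the decay rates in \cite[Theorem 1]{VP} is $O(\eps^6)$, even at resonance. For a simple $\omega_k$, comparing the powers of $z$ in (\ref{eig}), with $v_k^*x_k(z)=1$, gives the usual recursion
$$
 x^{(0)}=v_k,\quad
 \zeta_{kl}=\omega_kv_k^*Kx^{(l-1)},\quad
 x^{(l)}=(\omega_kI-G)^{\#}\Big(GKx^{(l-1)}-\sum_{j=1}^l\zeta_{kj}x^{(l-j)}\Big),
$$
where $(\cdot)^{\#}$ is the Moore--Penrose inverse. For a multiple $\omega_k$, the coefficients are found by the reduction process \cite[Section II.2]{K}. The next theorem bounds the number of coefficients needed to decide stability.

\begin{thm}
\label{th:stab}
The oscillator is weakly stable if and only if, for each $k=1,\ldots,\nu$, the list
\begin{equation}
\label{test}
 \gamma_{k0},\ \gamma_{k1},\ \ldots,\ \gamma_{k,\nu(\nu-1)}
\end{equation}
has a nonzero entry and the first such entry $c_k:=\gamma_{k,r_k}$ is positive. In this case, $\min_kr_k=0$ and
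\begin{equation}
\label{sum}
 \sum_{k=1}^\nu(2r_k+1)\leq\binom n2-\binom{n-\varrho}2,
 \qquad \varrho:=\rank(\sM^\rT J\sM).
\end{equation}
Consequently, $r:=\max_kr_k$ satisfies $0\leq r\leq\nu(\nu-1)$, and
\begin{equation}
\label{lead}
 \gamma(\eps^2)=c\,\eps^{4r+2}(1+O(\eps^4)),\qquad c:=\min\{c_k:\ r_k=r\}.
\end{equation}
\end{thm}

\begin{proof}
Sufficiency follows from (\ref{gam}). Conversely, suppose the oscillator is weakly stable. Then each series $\gamma_k$ has a first nonzero coefficient $\gamma_{k,r_k}$, which is positive, and it remains to bound its index.

The map $Z\mapsto A_sZ+ZA_s^\rT$ on the $\binom n2$-dimensional space of antisymmetric matrices has the determinant
\begin{equation}
\label{Delta}
 \Delta(s)=\prod_{1\leq j<k\leq n}(\lambda_j(s)+\lambda_k(s)).
\end{equation}
This map is affine in $s$. Its coefficient at $s$ annihilates $xy^\rT-yx^\rT$ for all $x,y\in\ker(\sM^\rT J\sM)$, so that the rank of this coefficient does not exceed the right-hand side of (\ref{sum}). The same bound therefore holds for the degree of the polynomial $\Delta$, which is nonzero by the Hurwitz property. All the factors in (\ref{Delta}) are bounded near $s=0$, and they include $\lambda_k+\lambda_{k+\nu}=-2\gamma_k$ for $k\leq\nu$. Hence, $\Delta$ vanishes at $0$ to order at least $\sum_k(2r_k+1)$, which proves (\ref{sum}).

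Since $\binom n2=\nu(2\nu-1)$, it follows that $\sum_kr_k\leq\nu(\nu-1)$. Also, $2\sum_k\gamma_k(s)=-\Tr A_s$ is positive and proportional to $s$, whence $\min_kr_k=0$. The relation (\ref{lead}) follows from $\gamma=\min_k\gamma_k$.
\end{proof}

We call $r$ the \emph{index} of the weakly stable oscillator. Since $4\nu(\nu-1)+2=(n-1)^2+1$, the order of $\gamma$ is always in the list (\ref{list}). Since $\varrho\leq m$, the bound (\ref{sum}) also shows that the index grows at most linearly in $n$ when the number of channels is fixed.

The largest exponent in (\ref{list}) cannot be exceeded by the feedback interconnections of \cite[Section 8]{VP} either. There, $A_s$ has an additional term $2s\Theta\mathsf R$ with a symmetric $\mathsf R$, and the parity in (\ref{gam}) can be lost. However, under weak stability, $\Delta$ is still a nonzero polynomial of degree at most $\binom n2$. The eigenvalues still form $\nu$ conjugate pairs, whose real parts are $O(s)$ by the Bauer--Fike theorem. Thus, $s^{\nu(2\nu-1)}=O(|\Delta(s)|)=O(\gamma(s)s^{\nu-1})$, that is, $1/\gamma=O(\eps^{-(n-1)^2-1})$.

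\section{Asymptotic behaviour of the decoherence time}
\label{sec:time}

We now pass from the spectrum to the times (\ref{tau}) themselves. For a weakly stable oscillator, put
$$
 w_k:=\frac{2|\Theta\sqrt Rv_k|^2}{\|\sqrt R\Theta\|_\rF^2},\quad k=1,\ldots,\nu,
 \qquad
 \Sigma_l:=\sum_{k:\ r_k\geq l}w_k .
$$
The weights $w_k$ are positive, and $1=\Sigma_0\geq\Sigma_1\geq\ldots\geq\Sigma_r>\Sigma_{r+1}=0$.

\begin{thm}
\label{th:time}
Suppose the oscillator is weakly stable with index $r$. Then $\tau_*(\delta)=O(\eps^{-4r-2})$ for every $\delta\in(0,1)$, and $\tau_*(\delta)\asymp\eps^{-4r-2}$ for every sufficiently small $\delta$. Moreover, if $\Sigma_{l+1}<\delta^2<\Sigma_l$, then $\eps^{4l+2}\tau_R(\delta)$ converges to the unique root $t_*>0$ of the equation
\begin{equation}
\label{root}
 \Sigma_{l+1}+\sum_{k:\ r_k=l}w_k\re^{-2c_kt}=\delta^2 .
\end{equation}
\end{thm}

\begin{proof}
The matrices $V(s)^{\pm1}$ are bounded and $\Theta$ is nonsingular. Hence, there is a constant $C\geq1$ such that
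$$
 C^{-1}\re^{-\gamma(s)\tau}\leq\|\re^{\tau A_s}\Theta\|_\rF/\|\Theta\|_\rF\leq C\re^{-\gamma(s)\tau}
$$
for all $\tau\geq0$ and small $s$. Therefore, $-\ln(C\delta)\leq\gamma(s)\tau_*(\delta)\leq\ln(C/\delta)$, and the first two assertions follow from (\ref{lead}).

Since $|\re^{\tau\lambda_k}|\leq1$ and $V(s)=V(0)+O(s)$, then, uniformly in $\tau\geq0$,
\begin{equation}
\label{unif}
 \sqrt R\re^{\tau A_s}R^{-1/2}=\sum_{k=1}^n\re^{\tau\lambda_k(s)}v_kv_k^*+O(s).
\end{equation}
By the orthonormality of the $v_k$, it follows, again uniformly, that
\begin{equation}
\label{ratio}
 \frac{\|\sqrt R\re^{\tau A_s}\Theta\|_\rF^2}{\|\sqrt R\Theta\|_\rF^2}
 =\sum_{k=1}^\nu w_k\re^{-2\gamma_k(s)\tau}+O(s).
\end{equation}
Put $\tau=t/s^{2l+1}$. The sum in (\ref{ratio}) decreases in $t$ and converges, for each $t>0$, to the left-hand side of (\ref{root}). The latter strictly decreases from $\Sigma_l$ to $\Sigma_{l+1}$. Hence, for any $0<t_1<t_*<t_2$ and all small $s$, the ratio (\ref{ratio}) is above $\delta^2$ on $[0,t_1]$ and below $\delta^2$ at $t_2$. This gives $t_1\leq s^{2l+1}\tau_R(\delta)\leq t_2$.
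\end{proof}

The limit is thus found for all but finitely many thresholds. Even for $r=0$, it involves all the modal rates, and not only the slowest one.

\section{Growth of the invariant covariances}
\label{sec:cov}

The index also governs the invariant state.

\begin{thm}
\label{th:cov}
Suppose the oscillator is weakly stable with index $r$. Then the limits
$\sigma_{jk}:=-\lim_{s\to0+}s^{2r+1}/(\lambda_j(s)+\overline{\lambda_k(s)})$
exist, and
\begin{align}
\label{Plim}
 \lim_{\eps\to0+}\eps^{4r}P_s
 &=2R^{-1/2}\Re\Big(\sum_{j,k=1}^\nu\sigma_{jk}\,(v_j^*\sqrt R\sB\sB^\rT\sqrt Rv_k)\,v_jv_k^*\Big)R^{-1/2},\\
\label{Elim}
 \lim_{\eps\to0+}\eps^{4r}\bE H
 &=\sum_{k:\ r_k=r}\frac{|\sB^\rT\sqrt Rv_k|^2}{2c_k}>0 .
\end{align}
In particular, the condition $\mu_1,\ldots,\mu_\nu>0$ is necessary and sufficient for an oscillator to be weakly stable with $P_s$ bounded as $\eps\to0+$.
\end{thm}

\begin{proof}
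The function $\lambda_j+\overline{\lambda_k}$ is a convergent power series in $s$, whose modulus is at least $2\gamma(s)$ for small $s>0$. Its order at $0$ is therefore at most $2r+1$, so that $\sigma_{jk}$ exists for all $j,k\leq n$. This limit is zero if $\omega_j\ne\omega_k$. For $k\leq\nu$, we have $\sigma_{kk}=1/(2c_k)$ if $r_k=r$, and $\sigma_{kk}=0$ otherwise.

By (\ref{ALE}), the matrix $V(s)^{-1}\sqrt RP_s\sqrt RV(s)^{-*}$ has the entries
$$
 -\frac{s}{\lambda_j+\overline{\lambda_k}}\big(V(s)^{-1}\sqrt R\sB\sB^\rT\sqrt RV(s)^{-*}\big)_{jk}.
$$
Multiplying by $s^{2r}$, passing to the limit and combining the conjugate terms gives (\ref{Plim}). Taking the trace with $\frac12R$ gives the equality in (\ref{Elim}).

For the positivity, note that $\sB^\rT\sqrt Rv_k=-i\omega_k\sM R^{-1/2}v_k$. If this vector were zero, then $Kv_k=0$. By (\ref{GK}), $i\omega_k$ would then be an eigenvalue of $A_s$ for all $s$, contrary to weak stability. The last assertion follows because $\mu_1,\ldots,\mu_\nu>0$ is equivalent to weak stability with $r=0$.
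\end{proof}

For $r=0$ and $\omega_j=\omega_k$, we have $\sigma_{jk}=1/(\omega_k(\mu_j+\mu_k))$. Thus, (\ref{Plim}) reduces to \cite[Theorem 3]{VP} for distinct eigenfrequencies and supplies the cross terms which arise at resonance.

\section{An eigenvector component with a zero of the highest order}
\label{sec:pencil}

The oscillators of large index will behave as mechanical systems with one damped coordinate and a stiffness matrix which is affine in $b=s^2$. We need a mode whose amplitude at that coordinate vanishes to a high order in $b$. This section constructs such a mode, and all matrices in it are real.

Let $e_1$ be the first standard basis vector. For matrices of order $\nu\geq2$, we consider the pencil
\begin{equation}
\label{L}
 L(b):=U+b\Gamma^\rT\Gamma,\qquad U=U^\rT,\qquad \Gamma+\Gamma^\rT=2e_1e_1^\rT .
\end{equation}
A simple eigenvalue of $U$ continues to an eigenvalue $a(b)$ of $L(b)$ with a unit eigenvector $\psi(b)$. Both are analytic jointly in $b$ and the matrices. Put
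$$
 u(b):=e_1^\rT\psi(b),\qquad N:=\tfrac12\nu(\nu-1).
$$
We write $[f]_k\in\mR^k$ for the Taylor coefficients of $f$ of orders $0,\ldots,k-1$, taken at $0$ unless another point is named. The following fact will be used repeatedly. Multiplication of $f$ by a nonvanishing analytic function, or an analytic change of the local coordinate, acts on $[f]_k$ by a nonsingular triangular matrix.

\begin{lem}
\label{lem:kal}
Suppose $u$ has a zero of order exactly $N$ at $b=0$. Then $U$ has a simple spectrum, and its only eigenvectors orthogonal to $e_1$ are the multiples of $\psi(0)$. For real $b\ne0$, no eigenvector of $L(b)$ is orthogonal to $e_1$. Also, $\det\Gamma\ne0$.
\end{lem}

\begin{proof}
By Rellich's theorem, $e_1^\rT L(b)^je_1=\sum_{k=1}^\ell\pi_k(b)a_k(b)^j$ for all $j\geq0$ and small $b$. Here, $a_1=a,a_2,\ldots,a_\ell$ are those distinct analytic eigenvalue branches whose analytic spectral weights $\pi_k$ are not identically zero, and $\pi_1=u^2$. The Hankel determinant
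\begin{equation}
\label{Hank}
 \det\big(e_1^\rT L(b)^{j+k}e_1\big)_{0\leq j,k<\ell}=\prod_{k}\pi_k\prod_{j<k}(a_j-a_k)^2
\end{equation}
is a nonzero polynomial in $b$ of degree at most $\ell(\ell-1)$. The factor $\pi_1$ alone vanishes to order $\nu(\nu-1)$. Hence, $\ell=\nu$, the polynomial is a multiple of $b^{2N}$, and the other factors are nonzero at $b=0$. This proves the assertion on $U$.

With $\ell=\nu$, the determinant (\ref{Hank}) is the square of the Kalman determinant $\det[e_1\ Le_1\ \ldots\ L^{\nu-1}e_1]$. Its coefficient at $b^{2N}$ is the same expression for $\Gamma^\rT\Gamma$. Thus, $e_1$ is a cyclic vector for $L(b)$ with $b\ne0$ and for $\Gamma^\rT\Gamma$, so that it is not orthogonal to any of their eigenvectors. Finally, $\Gamma x=0$ implies $e_1^\rT x=0$ by (\ref{L}) and $\Gamma^\rT\Gamma x=0$, whence $x=0$.
\end{proof}

The existence of such a pencil is proved by induction, together with two nondegeneracy properties. The property (b) below sustains the induction, and (c) will yield the intermediate exponents.

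\begin{lem}
\label{lem:main}
For every $\nu\geq2$, there are a pencil (\ref{L}) and a simple eigenvalue of $U$ such that
\begin{itemize}
\item[(a)] $u$ has a zero of order exactly $N$ at $b=0$;
\item[(b)] the map $U\mapsto[u]_N$ on symmetric matrices, with $\Gamma$ fixed, has a surjective derivative at this $U$;
\item[(c)] the vectors $[\psi_j\psi_k]_N$, formed from the entries of $\psi$, span $\mR^N$.
\end{itemize}
\end{lem}

\begin{proof}
For $\nu=2$, take $U=\diag(1,0)$, its eigenvalue $0$, and
$\Gamma=\left[\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right]$.
Then $N=1$, $\psi(0)=[0\ 1]^\rT$ and $u(b)=-b+O(b^2)$. The derivative of $u(0)$ in the off-diagonal entry of $U$ is $-1$. Hence, (a)--(c) hold.

Now assume (a)--(c) for some $\nu\geq2$. We will establish them for order $\nu+1$, where $N$ is replaced with $D:=N+\nu$. Adding a multiple of $I$ to $U$ does not affect $\psi$, so let $a(0)=0$. By Lemma~\ref{lem:kal}, $L_1:=\Gamma^\rT\Gamma\succ0$, and hence, $a'(0)=\psi(0)^\rT L_1\psi(0)>0$.

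\smallskip
\emph{Step 1: choice of a bordering vector.}
Simultaneous diagonalisation of $U$ and $L_1$ by congruence gives a basis $\phi_1,\ldots,\phi_\nu$ and real numbers $b_k$ such that
$$
 L(b)^{-1}=\sum_{k=1}^\nu\frac{\phi_k\phi_k^\rT}{b-b_k},\qquad L(b_k)\phi_k=0 .
$$
Exactly one of these numbers, say $b_1$, is zero. The vector $\phi_1$ is parallel to $\psi(0)$, so that $e_1^\rT\phi_1=0$. By Lemma~\ref{lem:kal}, $e_1^\rT\phi_k\ne0$ for $k\geq2$. The $b_k$ are distinct, because a two-dimensional kernel would contain a vector orthogonal to $e_1$. Put $\chi(b):=\prod_{k\geq2}(b-b_k)$. For $d(b):=g+bh$ with $g,h\in\mR^\nu$,
\begin{equation}
\label{pf}
 L(b)^{-1}d(b)=L_1^{-1}h+\sum_{k=1}^\nu\frac{\phi_k^\rT d(b_k)}{b-b_k}\phi_k .
\end{equation}
Fix $h$ with $e_1^\rT L_1^{-1}h=1$. The $\nu$ numbers $\phi_k^\rT d(b_k)$ can be assigned arbitrarily by the choice of $g$. We choose them so that
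\begin{equation}
\label{choice}
 e_1^\rT L(b)^{-1}d(b)=\frac{b^{\nu-1}}{\chi(b)},\qquad \psi(0)^\rT g=\kappa_0\in\{1,-1\},
\end{equation}
with the sign $\kappa_0$ to be fixed in Step 4. All these numbers are then nonzero, and (\ref{pf}) has two consequences:
\begin{itemize}
\item[(i)] the functions $e_1^\rT L(b)^{-1}g'$, with $g'\in\mR^\nu$, are all the ratios $\pi(b)/\chi(b)$ with polynomials $\pi$ of degree at most $\nu-2$;
\item[(ii)] the constant $1$ and the entries of $L(b)^{-1}d(b)$ span all the ratios $\pi(b)/(b\chi(b))$ with $\deg\pi\leq\nu$.
\end{itemize}

\smallskip
\emph{Step 2: the avoided crossing.}
Let $f:=\Gamma^{-\rT}h$. For small $t$ and for $p:=(\wt U,\wt g)$ near $p_0:=(U,g)$, with $\wt U$ symmetric, put
$$
 \Gamma_+:=\begin{bmatrix}\Gamma&tf\\-tf^\rT&0\end{bmatrix},\qquad
 U_+:=\begin{bmatrix}\wt U&t\wt g\\t\wt g^\rT&0\end{bmatrix}.
$$
These matrices define a pencil $L_+$ of the form (\ref{L}), and
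\begin{equation}
\label{border}
 L_+(b)-bt^2|f|^2I=\begin{bmatrix}\wt L(b)&t\wt d(b)\\t\wt d(b)^\rT&0\end{bmatrix},
\end{equation}
where $\wt L(b):=\wt U+b(L_1+t^2ff^\rT-t^2|f|^2I)$ and $\wt d(b):=\wt g+bh$. Let $\wt a$, $\wt\psi$ be the eigenpair of $\wt L$ which continues $a$, $\psi$. Then
$$
 (zI-\wt L(b))^{-1}=\frac{\wt\psi\wt\psi^\rT}{z-\wt a}+Z,
$$
where $Z$ is analytic in $(z,b,p,t)$ near $(0,0,p_0,0)$. Define
$$
 \kappa:=\wt\psi^\rT\wt d,\qquad
 x:=\frac{z-t^2\wt d^\rT Z\wt d}{\kappa^2},\qquad
 y:=z-\wt a,\qquad
 \Psi:=\kappa\wt\psi+yZ\wt d .
$$
At $(p,t)=(p_0,0)$, the map $(z,b)\mapsto(x,y)$ fixes the origin and has the linear part $(z,\,z-a'(0)b)$. Hence, $z$, $b$, $\Psi$ are holomorphic functions of $(x,y,p,t)$ in a polydisc about $(0,0,p_0,0)$, and are real for real arguments. After shrinking the polydisc, $\partial_xb>0>\partial_yb$ at its real points.

The definitions give $(zI-\wt L)\Psi=y\wt d$ and $zy-t^2\wt d^\rT\Psi=\kappa^2(xy-t^2)$. Therefore, for $t\ne0$,
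\begin{equation}
\label{hyp}
 \begin{bmatrix}\Psi\\y/t\end{bmatrix}\ \text{is an eigenvector of (\ref{border}), with the eigenvalue $z$, when}\ xy=t^2 .
\end{equation}
This eigenvalue is simple, since $y\ne0$ makes $zI-\wt L$ nonsingular. Along the real hyperbola $xy=t^2$, we have $\rd b/\rd x=\partial_xb-(t/x)^2\partial_yb>0$. Thus, either of $x$ and $b$ is a local coordinate on it.

We also record the restrictions of $\Psi$ to the axes at $t=0$:
\begin{equation}
\label{axes}
\begin{aligned}
 &\text{on } y=0:& x&=\wt a(b)/\kappa^2,& \Psi&=\kappa\wt\psi(b);\\
 &\text{on } x=0:& y&=-\wt a(b),& \Psi&=-y\wt L(b)^{-1}\wt d(b).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: control of the Laurent coefficients.}
Let $\Phi(x,y,p,t)$ be holomorphic in the polydisc. Replacing each product $xy$ in its Taylor series with $t^2$ gives
\begin{equation}
\label{Laur}
 \Phi=\sum_{j\geq0}\Phi_j(p,t)x^j+\sum_{j\geq1}\Phi_{-j}(p,t)y^j\qquad\text{on } xy=t^2 .
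\end{equation}
By Cauchy's estimates, the $\Phi_j$ are holomorphic in a common neighbourhood of $(p_0,0)$ and satisfy $|\Phi_j|\leq C^{|j|+1}$ there, for some constant $C$. At $t=0$, they are the Taylor coefficients of the restrictions of $\Phi$ to the two axes.

Apply this to $F:=e_1^\rT\Psi$. By (\ref{choice}) and (\ref{axes}), at $(p_0,0)$ the function $F$ equals $\kappa u(b)$ on $y=0$ and $-yb^{\nu-1}/\chi(b)$ on $x=0$. Hence, $F_j(p_0,0)=0$ for $-\nu<j<N$, while
$$
 F_N^0:=F_N(p_0,0)=\frac{\kappa_0u^{(N)}(0)}{N!\,a'(0)^N}\ne0,\qquad
 F_{-\nu}^0:=F_{-\nu}(p_0,0)=\frac{(-1)^\nu}{\chi(0)a'(0)^{\nu-1}}\ne0 .
$$

We claim that the map $p\mapsto(F_j(p,0))_{-\nu<j<N}$ has a surjective derivative at $p_0$. If only $\wt g$ varies, then $F_0,\ldots,F_{N-1}$ stay zero by (a) and the first line of (\ref{axes}). At the same time, $F_{-1},\ldots,F_{1-\nu}$ receive arbitrary variations by (i) and the second line.

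Next, vary only $\wt U$, keeping $\wt a(0)=0$ by subtracting a multiple of $I$, which does not change $\wt\psi$. Then $(F_0,\ldots,F_{N-1})$ is obtained from $[e_1^\rT\wt\psi]_N$ by a nonsingular triangular matrix which is analytic in $\wt U$. Since $[u]_N=0$, the property (b) shows that $F_0,\ldots,F_{N-1}$ receive arbitrary variations. The derivative is thus block triangular with surjective diagonal blocks, which proves the claim.

By the implicit function theorem, there is a real analytic function $p(\theta,t)$ of $t$ and $\theta\in\mR^{D-1}$, defined near the origin, such that
\begin{equation}
\label{theta}
 p(0,0)=p_0,\qquad F_j(p(\theta,t),t)=\theta_j,\quad -\nu<j<N .
\end{equation}

\smallskip
\emph{Step 4: merging the zeros.}
For a small $\rho>0$, substitute
\begin{equation}
\label{scale}
 t=\rho^D,\quad x=\rho^{2\nu}\xi,\quad y=\frac{\rho^{2N}}{\xi},\quad
 \theta_j=\begin{cases}\rho^{2\nu(N-j)}\eta_j,&0\leq j<N,\\ \rho^{2N(\nu+j)}\eta_j,&-\nu<j<0,\end{cases}
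\end{equation}
and $p=p(\theta,t)$, so that $xy=t^2$. By (\ref{Laur}) and (\ref{theta}), the function $\cF(\xi,\eta,\rho):=\rho^{-2\nu N}\xi^\nu F$ equals
$$
 \sum_{j\geq N}F_j\rho^{2\nu(j-N)}\xi^{\nu+j}
 +\sum_{-\nu<j<N}\eta_j\xi^{\nu+j}
 +\sum_{j\geq\nu}F_{-j}\rho^{2N(j-\nu)}\xi^{\nu-j}.
$$
It is therefore analytic near every point $(\xi,\eta,0)$ with $\xi\ne0$, and
$$
 \cF(\xi,\eta,0)=F_N^0\xi^D+\sum_{-\nu<j<N}\eta_j\xi^{\nu+j}+F_{-\nu}^0 .
$$
All the coefficients of this polynomial, except the two extreme ones, are free. Choose $\kappa_0$ so that $F_{-\nu}^0/F_N^0>0$, and put $\xi_0:=-(F_{-\nu}^0/F_N^0)^{1/D}$. Then there is a real $\eta^0$ for which $\cF(\xi,\eta^0,0)=F_N^0(\xi-\xi_0)^D$.

Consider the $D$ equations
\begin{equation}
\label{eqs}
 \partial_\xi^k\cF(\xi,\eta,\rho)=0,\qquad k=0,\ldots,D-1,
\end{equation}
in the $D$ unknowns $(\xi,\eta)$. They hold at $(\xi_0,\eta^0,0)$. The columns of the Jacobian matrix at this point consist of the derivatives of orders $0,\ldots,D-1$, at $\xi_0$, of the polynomials
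$$
 DF_N^0(\xi-\xi_0)^{D-1},\quad \xi,\quad \xi^2,\quad\ldots,\quad\xi^{D-1}.
$$
Since $\xi_0\ne0$, these form a basis of the polynomials of degree less than $D$, and the Jacobian matrix is nonsingular. Hence, for all small $\rho>0$, the system (\ref{eqs}) has a real solution $(\xi_\rho,\eta^\rho)$ which tends to $(\xi_0,\eta^0)$. At this solution, the Jacobian matrix is still nonsingular, and $\partial_\xi^D\cF\ne0$.

Fix such a $\rho$. This fixes $\Gamma_+$, while $U_+=U_+(\eta)$. Let $b_*$ be the value of $b$ at the solution. We take
$$
 U_+(\eta^\rho)+b_*\Gamma_+^\rT\Gamma_+\qquad\text{and}\qquad\Gamma_+
$$
as the new matrices in (\ref{L}), which moves $b_*$ to the origin, and select the eigenvector (\ref{hyp}). After normalisation, its first entry $u_+$ is $\cF$ times a nonvanishing analytic function, and $\xi$ is a local coordinate equivalent to $b$. This proves (a).

For (b), consider the family $U_+(\eta)+\beta\Gamma_+^\rT\Gamma_+$ with $(\beta,\eta)$ near $(b_*,\eta^\rho)$. Let $\xi(\beta,\eta)$ be the point where $b=\beta$. The vector $[u_+]_D$ is a nonsingular triangular matrix times the left-hand sides of (\ref{eqs}) at $(\xi(\beta,\eta),\eta)$. These vanish at the solution and have a nonsingular Jacobian matrix, and $(\beta,\eta)\mapsto(\xi,\eta)$ is a local diffeomorphism. Thus, the derivative of $[u_+]_D$ along this family is already surjective.

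\smallskip
\emph{Step 5: the property (c).}
In view of (\ref{hyp}), it suffices to show, for small $\rho$, that the vectors $[\Phi^q]_D$ span $\mR^D$. Here, $\Phi^q:=q(\Psi,y)$, where $q$ ranges over the quadratic forms on $\mR^{\nu+1}$, and the Taylor coefficients are taken in $\xi$ at $\xi_\rho$, with $\eta=\eta^\rho$.

First consider the coefficients (\ref{Laur}) of $\Phi^q$ at $(p_0,0)$. By (c) and (\ref{axes}), the forms in $\Psi$ alone give arbitrary values to $\Phi^q_0,\ldots,\Phi^q_{N-1}$. The forms divisible by $y$ have $\Phi^q_j=0$ for all $j\geq0$. By (ii) and (\ref{axes}), their restrictions to $x=0$ are all the functions $y^2\pi(b)/(b\chi(b))$ with $\deg\pi\leq\nu$. They therefore give arbitrary values to $\Phi^q_{-1},\ldots,\Phi^q_{-\nu}$.

Hence, the linear map $q\mapsto(\Phi^q_j)_{-\nu\leq j<N}$ is surjective at $(p_0,0)$, and any right inverse there extends continuously to nearby $(p,t)$. We obtain forms $q_l(p,t)$, continuous in $(p,t)$, such that
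$$
 \Phi^{q_l}_j(p,t)=\delta_{jl},\qquad -\nu\leq j,l<N,
$$
and $q_{-\nu}(p_0,0)$ is divisible by $y$. The latter implies that $\Phi_N^{q_{-\nu}}\to0$ as $(p,t)\to(p_0,0)$.

Now substitute (\ref{scale}) with $\eta=\eta^\rho$. In the expansion (\ref{Laur}) of $\Phi^{q_l}$, the term with index $l$ is $\rho^{2\nu l}\xi^l$ if $l\geq0$, and $\rho^{-2Nl}\xi^l$ if $l<0$. The remaining terms add up to
$$
 \rho^{2\nu N}\big(\Phi_N^{q_l}\xi^N+o(1)\big),\qquad\rho\to0+,
$$
uniformly in a complex neighbourhood of $\xi_0$. They are negligible in comparison with the term with index $l$. For $l>-\nu$, this is due to the higher power of $\rho$, and for $l=-\nu$, it is due to $\Phi_N^{q_{-\nu}}\to0$. Thus, constant multiples of the functions $\Phi^{q_l}$ converge, together with their derivatives, to $\xi^l$ for $-\nu\leq l<N$. The vectors $[\xi^l]_D$ at $\xi_0\ne0$ form a basis of $\mR^D$. Therefore, (c) holds for all small $\rho$, which completes the induction.
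\end{proof}

\section{Attainability of the exponents}
\label{sec:sharp}

We can now prove that the list (\ref{list}) is exact.

\begin{thm}
\label{th:sharp}
For every $\nu\geq1$ and every integer $r$ with $0\leq r\leq\nu(\nu-1)$, there is a weakly stable $\nu$-mode oscillator of index $r$ such that
$$
 \tau_*\asymp\eps^{-4r-2}.
$$
It can be chosen with $m=n$, the position-momentum CCR matrix $\Theta=\frac12J$, an energy matrix $R\succ0$ and pairwise different eigenfrequencies.
\end{thm}

\begin{proof}
For real matrices $U\succ0$ and $\Gamma$ of order $\nu$, let
\begin{equation}
\label{model}
 \Theta=\tfrac12J,\quad
 R=\begin{bmatrix}U&0\\0&I\end{bmatrix},\quad
 \sM=\begin{bmatrix}\Gamma&0\\0&I\end{bmatrix},
 \quad\text{so that}\quad
 A_s=\begin{bmatrix}-s\Gamma&I\\-U&-s\Gamma^\rT\end{bmatrix}.
\end{equation}
The characteristic polynomial of $A_s$ is the determinant of the complex symmetric matrix
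\begin{equation}
\label{Q}
 Q(\lambda,s):=\lambda^2I+\lambda s(\Gamma+\Gamma^\rT)+U+b\Gamma^\rT\Gamma,\qquad b:=s^2 .
\end{equation}
For $\nu=1$, the choice $U=\Gamma=1$ gives $\gamma=s$ and $\tau_*=1/s$. From now on, $\nu\geq2$.

\smallskip
\emph{The largest index.}
Take $U$, $\Gamma$ from Lemma~\ref{lem:main}, and add a multiple of $I$ to make $U\succ0$. The squared eigenfrequencies are the eigenvalues of $U$, which are distinct by Lemma~\ref{lem:kal}. Hence, the $\lambda_k$ are analytic jointly in $s$, $U$, $\Gamma$. Number them so that $\omega_1^2=a(0)$. If $w$ is a null vector of $Q(\lambda_k,s)$, a variation $\delta Q$ at fixed $\lambda$ moves the eigenvalue by
\begin{equation}
\label{var}
 \delta\lambda_k=-\frac{w^\rT(\delta Q)w}{w^\rT(\partial_\lambda Q)w}.
\end{equation}
Varying $s$ at $s=0$ shows that $\gamma_{k0}$ is the squared first entry of the $k$th unit eigenvector of $U$. By Lemma~\ref{lem:kal}, $\gamma_{k0}>0$ for all $k\geq2$.

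For the first mode, write $e_1^\rT(\lambda^2I+L(b))^{-1}e_1=u^2/(\lambda^2+a)+\varphi(\lambda,b)$, where $\varphi$ is analytic near $(i\omega_1,0)$. Since $Q$ is a rank-one perturbation of $\lambda^2I+L(b)$, the equation $\det Q=0$ near this point is equivalent to
$$
 (\lambda^2+a)(1+2\lambda s\varphi)+2\lambda su^2=0 .
$$
Therefore,
\begin{equation}
\label{lam1}
 \lambda_1=i\sqrt a-su^2\,\frac{2\lambda_1}{(\lambda_1+i\sqrt a)(1+2\lambda_1s\varphi)},
 \qquad
 \frac{\gamma_1(s)}s=u(b)^2\vartheta(b).
\end{equation}
Here, $\vartheta$ is the real part of the fraction. It is even in $s$ because $\gamma_1$ is odd, so that it is analytic in $(b,U)$, and $\vartheta(0)=1$. By (a), the oscillator is weakly stable with index $r_1=2N=\nu(\nu-1)$.

\smallskip
\emph{The other indices.}
Let $U$ vary, and replace $\Gamma$ in (\ref{model}) with $\Gamma+E$, where $E$ is a small symmetric matrix. The map
\begin{equation}
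\label{map}
 (U,E)\mapsto(\gamma_{10},\ldots,\gamma_{1,2N-1})
\end{equation}
lists the first $2N$ Taylor coefficients of $\gamma_1/s$ in $b$, and it vanishes at the oscillator just constructed. We show that its derivative there is surjective.

A variation of $U$ changes $\gamma_1/s$ by $2u\vartheta\,\delta u+O(b^{2N})$, in view of (\ref{lam1}). By (a) and (b), the first $N$ coefficients of this expression are zero, and the next $N$ are arbitrary.

A variation in the direction $E$ gives $\delta Q=2\lambda_1sE+s^2(E\Gamma+\Gamma^\rT E)$. By (\ref{lam1}), $\lambda_1=i\sqrt a+O(b^{2N})$ and $Q(\lambda_1,s)\psi=(\lambda_1^2+a)\psi+2\lambda_1sue_1=O(b^N)$. Since $a(0)$ is simple, $Q(\lambda_1,s)$ is bounded below on the orthogonal complement of $\psi$, uniformly in small $s$. The null vector, normalised by $\psi^\rT w=1$, therefore satisfies $w=\psi+O(b^N)$. Now (\ref{var}) yields
$$
 \delta\lambda_1=-s\psi^\rT E\psi+\frac{is^2}{2\sqrt a}\psi^\rT(E\Gamma+\Gamma^\rT E)\psi+O(sb^N).
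$$
The second term is purely imaginary, so that $\gamma_1/s$ changes by $\psi^\rT E\psi+O(b^N)$. By (c), the first $N$ coefficients of this expression are arbitrary.

The derivative of (\ref{map}) is thus surjective, and the map is open at the point in question. Given $r<2N$, there are therefore arbitrarily small perturbations for which $\gamma_{1r}>0$ and the other entries of (\ref{map}) vanish. They preserve the inequalities $U\succ0$ and $\gamma_{k0}>0$ for $k\geq2$, and keep the eigenfrequencies distinct. The perturbed oscillator is weakly stable with index $r$.

\smallskip
\emph{The decoherence time.}
The upper bound for $\tau_*$ is in Theorem~\ref{th:time}. For the lower bound, we must prevent the fast modes from bringing the norm down to the threshold $1/\re$. We use changes of variables $X\mapsto TX$ with $TJT^\rT=J$. Such a change preserves $\Theta$ and replaces $R$, $\sM$, $A_s$ with $T^{-\rT}RT^{-1}$, $\sM T^{-1}$, $TA_sT^{-1}$. It does not affect the spectrum.

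Let $U=O\Omega^2O^\rT$, where $O$ is orthogonal and $\Omega:=\diag_{k\leq\nu}(\omega_k)$. The change $T=\diag(\Omega^{1/2}O^\rT,\Omega^{-1/2}O^\rT)$ turns $R$ into $\diag(\Omega,\Omega)$. Then (\ref{unif}) reads
$$
 \re^{\tau A_s}=\begin{bmatrix}\sC&\sS\\-\sS&\sC\end{bmatrix}+O(s),
 \qquad \sC+i\sS:=\diag_{k\leq\nu}(\re^{\tau\lambda_k}),
$$
uniformly in $\tau\geq0$, with real $\sC$, $\sS$. Next, apply $T=\left[\begin{smallmatrix}I&0\\\beta Y&I\end{smallmatrix}\right]$, where $\beta>0$ and $Y\succ0$ has the entries $Y_{jk}:=1+\delta_{jk}$. The leading term becomes
\begin{equation}
\label{shear}
 \begin{bmatrix}\sC-\beta\sS Y&\sS\\ \beta(Y\sC-\sC Y)-\sS-\beta^2Y\sS Y&\sC+\beta Y\sS\end{bmatrix}.
\end{equation}
Suppose the Frobenius norm of (\ref{shear}) is at most $\sqrt n$. Since $\|\sC\|\leq1$, the upper left block gives $\sS=O(1/\beta)$. The antisymmetric part of the lower left block is $\beta(Y\sC-\sC Y)$, which gives $\sC_{jj}-\sC_{kk}=O(1/\beta)$. The constants depend only on $\nu$. We fix $\beta$ so large that these bounds imply $|\re^{\tau\lambda_j}-\re^{\tau\lambda_k}|\leq\frac1{10}$ for all $j,k\leq\nu$.

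In the final variables, $\|\re^{\tau_*A_s}\|_\rF=\sqrt n/\re$, because $2\Theta$ is orthogonal. For small $s$, the norm of (\ref{shear}) at $\tau=\tau_*$ is then at most $\sqrt n$. Also, Schur's inequality $\sum_{k\leq n}|\re^{\tau\lambda_k}|^2\leq\|\re^{\tau A_s}\|_\rF^2$ gives $\min_k|\re^{\tau_*\lambda_k}|\leq1/\re$. Hence, $\re^{-\gamma\tau_*}\leq\frac1\re+\frac1{10}<\frac12$, so that $\tau_*\geq(\ln2)/\gamma$. In view of (\ref{lead}), this completes the proof.
\end{proof}

The case $r=\nu(\nu-1)$ shows that the list (\ref{test}) cannot be shortened. It also shows that the bound $\tau_*=O(\eps^{-(n-1)^2-1})$, which holds for all weakly stable oscillators by Theorems~\ref{th:stab} and \ref{th:time}, is sharp for every even $n$.

\section{A two-mode oscillator in closed form}
\label{sec:ex}

Consider the oscillator (\ref{model}) with
$$
 U=\begin{bmatrix}2&0\\0&1\end{bmatrix},\qquad
 \Gamma=\begin{bmatrix}1&1\\ \sigma-1&0\end{bmatrix},\qquad\sigma\in\mR .
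$$
Its eigenfrequencies are $\omega_1=1$ and $\omega_2=\sqrt2$, and $\gamma_{10}=0$, $\gamma_{20}=1$ for all $\sigma$. The first-order conditions of \cite{VP} are therefore inconclusive for the whole family. By (\ref{Q}), the characteristic equation is
$$
 \big(\lambda^2+2s\lambda+2+(1+(\sigma-1)^2)s^2\big)(\lambda^2+1+s^2)=s^2(\sigma\lambda+s)^2 .
$$
For $\lambda_1=i+O(s^2)$, it gives $\lambda_1^2+1+s^2=(-\sigma^2s^2+2i\sigma s^3)(1-2is)+O(s^4)$. The imaginary part of this relation yields
$$
 \gamma_{11}=-\sigma(\sigma+1).
$$
Thus, the oscillator is weakly stable with a decay rate of order $\eps^6$ if $-1<\sigma<0$. It is unstable for small $\eps$ if $\sigma>0$ or $\sigma<-1$.

For $\sigma=0$, the same equation gives $\lambda_1^2+1+s^2=s^4(1-2is)+O(s^6)$, whence $\gamma_{12}=1$. To find $\tau_*$ in this case, note that the leading term of $\re^{\tau A_s}$ in (\ref{unif}) acts separately on the two position-momentum pairs. The slow pair contributes $2\re^{-2\gamma_1\tau}$ to the squared Frobenius norm. The contribution of the fast pair is nonnegative and is $O(\re^{-2\gamma_2\tau})$. The threshold for the squared norm is $4/\re^2$. Also, $|\sB^\rT\sqrt Rv_1|=1$. The argument of Theorem~\ref{th:time} and the formula (\ref{Elim}) now give
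$$
 \gamma=\eps^{10}+O(\eps^{14}),\qquad
 \tau_*\sim\Big(1-\frac{\ln2}2\Big)\eps^{-10},\qquad
 \bE H\sim\frac12\eps^{-8}.
$$

\section{Conclusion}
\label{sec:conc}

For OQHOs satisfying (\ref{typ}), with arbitrary eigenfrequencies, we have found the exact set of weak-coupling exponents of the decay rate and the sharp maximal growth $\eps^{-(n-1)^2-1}$ of the decoherence time. The gap between the necessary and the sufficient stability conditions of \cite{VP} has been closed by a finite test. The limits of the rescaled energy-weighted decoherence time and invariant covariance matrix have been computed.

Oscillators of positive index are not generic, since they require some of the coefficients $\gamma_{kl}$ to vanish. Their slow modes still receive noise at a rate of order $\eps^2$, and Theorem~\ref{th:cov} gives $\bE H\asymp\eps^2/\gamma$. A long lifetime of the commutators therefore does not, by itself, make such an oscillator a good memory in the mean-square sense of \cite{VPm}. We have not determined whether the bound (\ref{sum}) is sharp for $m<n$, or which tuples $(r_1,\ldots,r_\nu)$ can occur.

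\end{document}
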